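\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\s}{\mathsf{s}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}

\begin{document}

\title{A short construction of the smallest $n$-pure subtopos}
\author{Claude}
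\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hemelaer's theorem that a Grothendieck topos has a smallest $n$-pure subtopos, for each $n \geq -1$ and over any Grothendieck base topos. The original proof passes through model toposes, \v{C}ech localization and hypercompletion, whereas ours uses torsors and injective resolutions. It rests on one observation: if a subtopos has the same cohomology as the ambient topos in degrees below $m$, then each of its classes in degree $m$ comes from the ambient topos over a dense subobject. The argument works for any family of coefficients, including nonabelian groups in degree $1$. We also recover the two characterizations of $n$-pure subtoposes in terms of descent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Every topos has a smallest dense subtopos \cite{blass-scedrov}, and there is a similar construction of a smallest pure subtopos \cite{funk} \cite{SCT}. Hemelaer \cite{hemelaer} extended these constructions to higher degrees. Let $\E$ be a Grothendieck topos over a Grothendieck base topos $\T$. For $n \geq 0$, a geometric morphism to $\E$ is \emph{$n$-pure} if, over each object of $\E$, it induces bijections on cohomology in degrees at most $n$, with coefficients from $\T$. The $(-1)$-pure geometric morphisms are the dense ones. The theory of dimension in \cite{hemelaer} is built on the following result.

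\begin{theorem}[{\cite[\S 7.1, Theorem 7.2, Corollary 7.3]{hemelaer}}] \label{thm:main}
Let $e : \E \to \T$ be a geometric morphism between Grothendieck toposes and take $n \geq -1$. The monomorphisms of $\E$ that are $n$-pure over $\T$ form a topology, and the corresponding subtopos $\E_{\leq n+1}$ is the smallest $n$-pure subtopos of $\E$. Moreover, for a subtopos $i : \E' \hookrightarrow \E$ the following are equivalent, where (2) and (3) are omitted if $n=-1$:
\begin{enumerate}
\item each monomorphism inverted by $i^*$ is $n$-pure over $\T$;
\item each Eilenberg--Mac Lane object $K(e^*T,m)$ with $m \leq n$ satisfies descent for the \v{C}ech localization determined by $\E'$;
\item each of these objects satisfies descent for the inclusion $\s\E' \subseteq \s\E$ of categories of simplicial objects;
\item $i$ is $n$-pure over $\T$.
\end{enumerate}
\end{theorem}

The hard implication is $(1) \Rightarrow (4)$. The only proof that we know of in the literature is the original one, which goes through (2) and (3). It uses the factorization of a left exact localization into a topological and a cotopological part, the classification of topological localizations, and the identification of $\s\E'$ with the hypercompletion of the \v{C}ech localization \cite{DHI} \cite{lurie} \cite{ABFJ-I} \cite{ABFJ-II}.

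In this article, we go from (1) to (4) directly, by induction on the degree. Suppose that $i$ induces bijections on cohomology in degrees below $m$, and let $c$ be a class of degree $m$ on $i^*U$. We will see that there is a largest subobject $D(c) \subseteq U$ over which $c$ comes from $\E$, and that $i^*D(c) = i^*U$. By (1), a class on $D(c)$ extends to $U$. So $c$ comes from $\E$ over all of $U$.

We call $D(c)$ the \emph{domain} of $c$. It can be written down explicitly: in degree $1$ it is the support of the direct image of a torsor, and in higher degrees it is the locus where a cocycle is locally a coboundary. The same construction shows that purity is a local property, which is the main point in proving that the $n$-pure monomorphisms form a topology. As a result, the construction of $\E_{\leq n+1}$ needs no simplicial objects, model categories, higher toposes or spectral sequences.

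\subsection{Outline of the article}

In Section \ref{sec:background}, we set the notations and list the textbook facts that we use. In Section \ref{sec:domain}, we construct the domain of a cohomology class and deduce a local criterion for purity. In Section \ref{sec:smallest}, we prove $(1) \Leftrightarrow (4)$ and obtain the smallest $n$-pure subtopos.

In Section \ref{sec:descent}, we add conditions (2) and (3). Simplicial objects are needed to state these conditions, and they appear in this section only.

\subsection{Acknowledgements}

The notion of $n$-pure geometric morphism and Theorem \ref{thm:main} are due to Hemelaer, who credits Funk with the idea of using orthogonality in higher dimensions. We take definitions from \cite{hemelaer}, but our proofs use none of its results. Our tools are classical, and Remarks \ref{rem:leray}, \ref{rem:topology} and \ref{rem:induction} say where they come from. What we contribute is the observation that density of the domain can replace the passage through higher topos theory.

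\section{Cohomology and \texorpdfstring{$n$-pure}{n-pure} geometric morphisms}
\label{sec:background}

All toposes are Grothendieck toposes. A \emph{cover} is a jointly epimorphic family indexed by a set. We write $F(U)$ for $\Hom(U,F)$.

\subsection{Topologies}
\label{ssec:topologies}

For a subtopos $i : \E' \hookrightarrow \E$, a monomorphism of $\E$ is \emph{dense} if $i^*$ sends it to an isomorphism. Dense monomorphisms are stable under pullback. By a \emph{topology} we mean the class of dense monomorphisms of some subtopos. This gives an order-reversing bijection between subtoposes and topologies.

We use the following standard criterion \cite[Proposition 3.18]{TT}. Take a subobject $J \subseteq \Omega$, and let $\Xi$ be the class of monomorphisms whose classifying map factors through $J$. Suppose that $\Xi$ contains the isomorphisms, and that a composite of two monomorphisms is in $\Xi$ exactly when both factors are. Then $\Xi$ is a topology.

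\subsection{Cohomology}
\label{ssec:cohomology}

A \emph{coefficient pair} in $\E$ is a pair $(A,m)$ with $m \geq -1$ an integer, where $A$ is an object of $\E$ if $m \leq 0$, a group in $\E$ if $m=1$, and an abelian group in $\E$ if $m \geq 2$. For $m \geq 0$ and $U$ in $\E$, the cohomology $\HH^m(U,A) = \HH^m(\E/U,A)$ is
\begin{itemize}
\item the set $A(U)$, if $m=0$;
\item the set of isomorphism classes of $A$-torsors over $U$, if $m=1$;
\item the $m$th cohomology group of $E^\bullet(U)$ for an injective resolution $A \to E^\bullet$, if $A$ is abelian.
\end{itemize}
A class of positive degree becomes trivial on a cover of $U$, because torsors have local sections and resolutions are exact.

A geometric morphism $\rho : \F \to \E$ induces maps
\begin{equation} \label{eq:pullback}
\rho^* : \HH^m(U,A) \longrightarrow \HH^m(\rho^*U,\rho^*A),
\end{equation}
natural in $U$. On sections and torsors, they are given by applying the functor $\rho^*$. For $A$ abelian, take an injective resolution $\rho^*A \to I^\bullet$. Then $\rho_*I^\bullet$ is a complex of injectives, since $\rho^*$ is exact, and \eqref{eq:pullback} is induced by any chain map $E^\bullet \to \rho_*I^\bullet$ extending the unit $A \to \rho_*\rho^*A$. These descriptions of the cohomology and of \eqref{eq:pullback} agree where they overlap. For the geometric morphism $\E/V \to \E/U$ given by a map $V \to U$, the induced maps are the restriction maps. We refer to \cite[Expos\'e V]{sga4}, \cite[Chapter 8]{TT} and \cite[Chapitres III, V]{giraud}.

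For $c \in \HH^m(\rho^*U,\rho^*A)$ and a map $X \to U$ in $\E$, we write $c|_X$ for the restriction of $c$ to $\rho^*X$. We say that $c$ \emph{lifts} if it is in the image of \eqref{eq:pullback}.

\subsection{\texorpdfstring{$\A$-pure}{A-pure} geometric morphisms}

\begin{definition} \label{def:pure}
Let $\rho : \F \to \E$ be a geometric morphism and $(A,n)$ a coefficient pair in $\E$. We say that $\rho$ is \textbf{$(A,n)$-pure} if, for all $U$ in $\E$, the map \eqref{eq:pullback} is injective for $m=0$ and bijective for $0 \leq m \leq n$. For a class $\A$ of coefficient pairs, $\rho$ is \textbf{$\A$-pure} if it is pure for each pair in $\A$.

Given $e : \E \to \T$, let $\A_n$ be the class of pairs $(e^*T,m)$ with $(T,m)$ a coefficient pair in $\T$ and $m \leq n$. Then $\rho$ is \textbf{$n$-pure} over $\T$ if it is $\A_n$-pure.
\end{definition}

In \cite[Definition 6.1]{hemelaer}, the same condition is imposed on cohomology with values in $\T$. We check in Subsection \ref{ssec:base} that this gives the same notion.

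A monomorphism $V \hookrightarrow U$ in $\E$ is called $\A$-pure if $\E/V \to \E/U$ is pure for the pairs in $\A$, restricted to $\E/U$. Explicitly, for each $(A,n) \in \A$ and each $X \to U$, the restriction
\begin{equation*}
\HH^m(X,A) \longrightarrow \HH^m(X \times_U V, A)
\end{equation*}
has to be injective for $m=0$ and bijective for $0 \leq m \leq n$.

\section{The domain of a cohomology class}
\label{sec:domain}

\subsection{Construction of the domain}

\begin{lemma} \label{lmm:domain}
Let $(A,m)$ be a coefficient pair in $\E$ with $m \geq 0$, and let $\rho : \F \to \E$ be $(A,m-1)$-pure. Then for each object $U$ of $\E$:
\begin{enumerate}[label=(\alph*)]
\item the map $\rho^* : \HH^m(U,A) \to \HH^m(\rho^*U,\rho^*A)$ is injective;
\item for each $c \in \HH^m(\rho^*U,\rho^*A)$ there is a subobject $D(c) \subseteq U$, such that a map $X \to U$ factors through $D(c)$ if and only if $c|_X$ lifts;
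\item if $\rho$ is an inclusion, then $D(c) \hookrightarrow U$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
\underline{The case $m=0$}.~ Here (a) is the hypothesis, and it says that the unit $A \to \rho_*\rho^*A$ is a monomorphism. View $c$ as a map $U \to \rho_*\rho^*A$. Then $D(c) = c^{-1}(A)$ satisfies (b). If $\rho$ is an inclusion, then the unit is dense, and so is its pullback $D(c) \hookrightarrow U$.

\underline{The case $m=1$}.~ We can assume $U=1$, after replacing $\rho$ by $\F/\rho^*U \to \E/U$. Let $P$ be a $\rho^*A$-torsor with class $c$. Define $D = D(c)$ to be the support of $\rho_*P$, i.e.\ the image of $\rho_*P \to 1$. By hypothesis $A \cong \rho_*\rho^*A$. Since $\rho_*$ preserves products, $A$ acts on $\rho_*P$ and the map
\begin{equation*}
A \times \rho_*P \longrightarrow \rho_*P \times \rho_*P, \qquad (a,p) \mapsto (ap,p)
\end{equation*}
is an isomorphism. So $\rho_*P$ is an $A$-torsor over $D$. Recall that any equivariant map between torsors over the same object is an isomorphism.

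If $P = \rho^*Q$ for an $A$-torsor $Q$, then the unit $Q \to \rho_*P$ shows that $D=1$. The unit is equivariant, so $Q \cong \rho_*\rho^*Q$ as torsors. This proves (a).

For general $P$, the counit gives a map $\rho^*\rho_*P \to P \times \rho^*D$ of torsors over $\rho^*D$. So $c|_D$ lifts, and then so does $c|_X$ for each $X \to D$. Conversely, suppose that $c|_X$ lifts to a torsor $Q \to X$. Then there is a map $\rho^*Q \to P$, hence a map $Q \to \rho_*P$. Because $Q \to X$ is an epimorphism, $X \to 1$ factors through $D$. This proves (b).

If $\rho$ is an inclusion, then $\rho^*D$ is the support of $\rho^*\rho_*P \cong P$, which is $1$. This proves (c).

\underline{The case $m \geq 2$}.~ Take an injective resolution $\rho^*A \to I^\bullet$ and put $C^\bullet = \rho_*I^\bullet$. Let $B^q \subseteq Z^q \subseteq C^q$ be the coboundaries and cocycles, computed in $\E$. Then $Z^0 = \rho_*\rho^*A \cong A$, and for $q \geq 1$ and $X$ in $\E$ we have
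\begin{equation*}
\HH^q(\rho^*X,\rho^*A) = Z^q(X)/d(C^{q-1}(X)).
\end{equation*}
For $0<q<m$, each class in this group lifts, so it vanishes on a cover of $X$. In other words, $Z^q = B^q$. The sequence
\begin{equation*}
0 \to A \to C^0 \to \dots \to C^m
\end{equation*}
is therefore exact, and we can continue it to an injective resolution $E^\bullet$ of $A$. Since $C^\bullet$ consists of injectives, the identity in degrees $\leq m$ extends to a chain map $E^\bullet \to C^\bullet$. The object of $m$-cocycles of $E^\bullet$ is $B^m$. So in degree $m$, the map $\rho^*$ over $X$ is the inclusion
\begin{equation*}
B^m(X)/d(C^{m-1}(X)) ~\subseteq~ Z^m(X)/d(C^{m-1}(X)).
\end{equation*}
This proves (a). It also proves (b), with $D(c) = z^{-1}(B^m)$ for any $z : U \to Z^m$ representing $c$. If $\rho$ is an inclusion, then $\rho^*C^\bullet \cong I^\bullet$ is exact in degree $m$. So $B^m \hookrightarrow Z^m$ is dense, and so is its pullback $D(c) \hookrightarrow U$.
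\end{proof}

\begin{example}
Consider $\Sh(\Q) \hookrightarrow \Sh(\R)$, with constant coefficients $\{0,1\}$. The indicator function of $\{x \in \Q : x > \sqrt{2}\}$ is a class of degree $0$, with domain $\R - \{\sqrt{2}\}$.
\end{example}

\begin{corollary} \label{cor:local}
Let $(A,n)$ be a coefficient pair in $\E$ and let $\rho : \F \to \E$ be $(A,-1)$-pure. Suppose that for each $U$ in $\E$ and each $c \in \HH^m(\rho^*U,\rho^*A)$ with $0 \leq m \leq n$, there is a cover $\{U_k \to U\}$ such that each $c|_{U_k}$ lifts. Then $\rho$ is $(A,n)$-pure.
\end{corollary}
\begin{proof}
Assume by induction that $\rho$ is $(A,m-1)$-pure, with $0 \leq m \leq n$. By Lemma \ref{lmm:domain}, $\rho^*$ is injective in degree $m$, and for $c$ of degree $m$ each $U_k \to U$ factors through $D(c)$. So $D(c) = U$, which means that $c$ lifts.
\end{proof}

\begin{remark} \label{rem:leray}
In positive degrees, parts (a) and (b) of Lemma \ref{lmm:domain} are a form of the classical exact sequence
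\begin{equation*}
0 \to \HH^m(U,A) \to \HH^m(\rho^*U,\rho^*A) \to (R^m\rho_*\rho^*A)(U).
\end{equation*}
It is usually deduced from the Leray spectral sequence \cite[Expos\'e V, \S 5]{sga4}, and the version for torsors is in \cite[Chapitre V, \S 3]{giraud}. Part (a) corresponds to \cite[Proposition 6.22]{hemelaer}. Corollary \ref{cor:local} is a variant of the criteria by higher direct images in \cite[Expos\'e XV, \S 1]{sga4} and \cite[Theorem 6.9]{hemelaer}.
\end{remark}

\subsection{Cohomology with values in the base topos}
\label{ssec:base}

Take $e : \E \to \T$, and a small subcanonical site for $\T$ with finite limits. The cohomology of $\E/U$ with values in $\T$ is the higher direct image along $\E/U \to \T$, i.e.\ the sheafification of $T \mapsto \HH^m(U \times e^*T,A)$. So the $\T$-valued version of \eqref{eq:pullback} is the sheafification of the map of presheaves
\begin{equation} \label{eq:relative}
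\HH^m(U \times e^*(-),A) \longrightarrow \HH^m(\rho^*(U \times e^*(-)),\rho^*A).
\end{equation}

\begin{proposition}[{cf.\ \cite[\S 6.2]{hemelaer}}]
Replacing \eqref{eq:pullback} by its $\T$-valued version in Definition \ref{def:pure} does not change the notion of $(A,n)$-pure geometric morphism.
\end{proposition}
\begin{proof}
Sheafification preserves isomorphisms and monomorphisms, which gives one direction. Conversely, assume the $\T$-valued condition. For $m=0$, both sides of \eqref{eq:relative} are already sheaves, and evaluating at $1$ shows that $\rho$ is $(A,-1)$-pure. For $0 \leq m \leq n$, the map \eqref{eq:relative} becomes an isomorphism after sheafification, so it is locally surjective. Hence for each $c \in \HH^m(\rho^*U,\rho^*A)$ there is a cover $\{T_k \to 1\}$ such that each $c|_{U \times e^*T_k}$ lifts. The objects $U \times e^*T_k$ cover $U$, so Corollary \ref{cor:local} applies.
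\end{proof}

\section{The smallest \texorpdfstring{$n$-pure}{n-pure} subtopos}
\label{sec:smallest}

Let $\A$ be any class of coefficient pairs in a topos $\E$.

\subsection{The \texorpdfstring{$\A$-pure}{A-pure} topology}

\begin{proposition} \label{prop:topology}
The $\A$-pure monomorphisms form a topology on $\E$.
\end{proposition}
\begin{proof}
We write ``pure'' for ``$\A$-pure'' and check the criterion of Subsection \ref{ssec:topologies}. By definition, isomorphisms are pure and pullbacks of pure monomorphisms are pure.

For $W \hookrightarrow V \hookrightarrow U$ and $X \to U$, consider the restrictions
\begin{equation*}
\HH^m(X,A) \longrightarrow \HH^m(X \times_U V,A) \longrightarrow \HH^m(X \times_U W,A).
\end{equation*}
They show that a composite of pure monomorphisms is pure. Conversely, if $W \hookrightarrow U$ is pure, then so is its pullback along $V \hookrightarrow U$, which is $W \hookrightarrow V$. In the relevant degrees, the second map and the composite are then bijective (resp.\ injective), hence so is the first map. So $V \hookrightarrow U$ is pure too.

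Next, we claim that $V \hookrightarrow U$ is pure if its pullbacks to the members of a cover $\{U_k \to U\}$ are pure. Take $(A,n) \in \A$ and $X \to U$. The objects $X_k = X \times_U U_k$ cover $X$. Two maps $X \to A$ that agree on $X \times_U V$ agree on each $X_k$, so they are equal. Further, a class of degree at most $n$ on $X \times_U V$ lifts over each $X_k$. The claim follows from Corollary \ref{cor:local}, applied to $\E/V \to \E/U$.

Finally, let $J \subseteq \Omega$ be the union of the images of the classifying maps of all pure monomorphisms. Since $\Omega$ has only a set of subobjects, a set of these maps covers $J$. By the claim, $J \hookrightarrow \Omega$ itself classifies a pure monomorphism. So a monomorphism is pure if and only if its classifying map factors through $J$.
\end{proof}

\begin{remark} \label{rem:topology}
This verification has the same outline as the one in \cite[\S 2.1, \S 7.1]{hemelaer}, where the pullback argument for $W \hookrightarrow V$ is attributed to Funk. Earlier results of this kind are the largest topology for which an object is a sheaf \cite{pare} and the topology of universal cohomological descent \cite[Expos\'e V$^{\mathrm{bis}}$]{sga4}, see also \cite[Appendix A]{le-stum}.
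\end{remark}

\subsection{The smallest \texorpdfstring{$\A$-pure}{A-pure} subtopos}

\begin{theorem} \label{thm:criterion}
Let $i : \E' \hookrightarrow \E$ be a subtopos and let $\U$ be a set of generators for $\E$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item each monomorphism that is dense for $i$ is $\A$-pure;
\item for each dense $V \hookrightarrow U$ with $U \in \U$ and each $(A,n) \in \A$, the restriction $\HH^m(U,A) \to \HH^m(V,A)$ is injective for $m=0$ and surjective for $0 \leq m \leq n$;
\item $i$ is $\A$-pure.
\end{enumerate}
\end{theorem}
\begin{proof}
Each dense $V \hookrightarrow U$ gives a commutative square
\begin{equation*}
\begin{tikzcd}
{\HH^m(U,A)} \ar[r] \ar[d,"{i^*}"'] & {\HH^m(V,A)} \ar[d,"{i^*}"] \\
{\HH^m(i^*U,i^*A)} \ar[r,"{\cong}"] & {\HH^m(i^*V,i^*A)}.
\end{tikzcd}
\end{equation*}

\underline{(iii) $\Rightarrow$ (i)}.~ If both vertical maps are bijective (resp.\ injective), then so is the upper map. Apply this to all pullbacks of a given dense monomorphism.

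\underline{(i) $\Rightarrow$ (ii)}.~ This holds by definition.

\underline{(ii) $\Rightarrow$ (iii)}.~ Fix $(A,n) \in \A$. Take $f,g : U \to A$ with $i^*f = i^*g$. Their equalizer is dense, so $f=g$ if $U \in \U$. Every object is covered by objects of $\U$, so $f=g$ in general. Hence $i$ is $(A,-1)$-pure.

Now assume that $i$ is $(A,m-1)$-pure, with $0 \leq m \leq n$. Take $U \in \U$ and $c \in \HH^m(i^*U,i^*A)$. By Lemma \ref{lmm:domain}, the domain $V = D(c)$ is dense in $U$, and $c|_V = i^*b$ for some $b \in \HH^m(V,A)$. By (ii), $b$ is the restriction of some $a \in \HH^m(U,A)$. The square then gives $i^*a = c$. So all classes of degree $m$ over generators lift, and $i$ is $(A,m)$-pure by Corollary \ref{cor:local}. By induction, $i$ is $(A,n)$-pure.
\end{proof}

\begin{corollary} \label{cor:smallest}
Let $\E_\A$ be the subtopos corresponding to the topology of $\A$-pure monomorphisms. Then the $\A$-pure subtoposes of $\E$ are exactly those that contain $\E_\A$.
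\end{corollary}
\begin{proof}
The subtopos $\E_\A$ exists by Proposition \ref{prop:topology}, and condition (i) of Theorem \ref{thm:criterion} says that $\E_\A \subseteq \E'$.
\end{proof}

For $\A = \A_n$, we get the smallest $n$-pure subtopos $\E_{\leq n+1}$ and the equivalence $(1) \Leftrightarrow (4)$ of Theorem \ref{thm:main}.

\begin{remark} \label{rem:induction}
For $m=0$, the induction step is the familiar argument that a sheaf is closed in any separated object containing it. In higher topos theory, left exact localizations are often studied by induction on the truncation level, see for example \cite[\S 3.4.3]{anel-subramaniam}. The proof above is an analogue of such inductions for cohomology classes.
\end{remark}

\section{Relation to descent}
\label{sec:descent}

It remains to treat conditions (2) and (3) of Theorem \ref{thm:main}. We fix $n \geq 0$ and a subtopos $i : \E' \hookrightarrow \E$.

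\subsection{Simplicial objects}

Let $\s\E$ be the category of simplicial objects in $\E$, with Joyal's injective model structure. It is a simplicial model category in which all objects are cofibrant. We write $\HOM$ for its mapping spaces and $(-)^f$ for fibrant replacement. Objects of $\E$ are seen as discrete simplicial objects, and in this section $K(U)$ means $\HOM(U,K)$. We need the following standard facts, for which we refer to \cite[Chapters 4, 5, 8, 9]{jardine}.
\begin{enumerate}[label=(S\arabic*)]
\item A map $K \to L$ is a weak equivalence if and only if it induces an isomorphism on the sheaves $\pi_0$ and, for each $U$ and each vertex $x$ of $K(U)$, on the sheaves of homotopy groups on $\E/U$ based at $x$.
\item The levelwise functors $\s i^* \dashv \s i_*$ form a simplicial Quillen adjunction, and $\s i^*$ preserves weak equivalences and homotopy pullbacks.
\item Eilenberg--Mac Lane objects represent cohomology. More precisely, let $K = K(A,m)$ be fibrant, with its standard base point if $m \geq 1$, and consider the derived unit
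\begin{equation*}
u : K \longrightarrow L = \s i_*((\s i^*K)^f).
\end{equation*}
For $0 \leq k \leq m$, the map $\pi_k(K(U)) \to \pi_k(L(U))$ at the standard base point is the map $i^* : \HH^{m-k}(U,A) \to \HH^{m-k}(i^*U,i^*A)$. For $k>m$, the homotopy groups of $K(U)$ and $L(U)$ vanish at all base points.
\end{enumerate}

We recall the two notions of descent from \cite[\S 4.5, \S 4.9, \S 4.10]{hemelaer}. The object $K$ satisfies \emph{descent for $\s\E' \subseteq \s\E$} if $u$ is a weak equivalence.

Let $\Sigma$ be the set of dense subobjects $V \hookrightarrow U$ with $U$ in a set of generators $\U$. Let $S$ be obtained from $\Sigma$ by closing under diagonals, and then under homotopy pullback along maps out of generators. The \emph{\v{C}ech localization} is the left Bousfield localization of $\s\E$ at $S$. Its fibrant objects are the $S$-local objects \cite[Proposition 3.4.1]{hirschhorn}. For the fibrant object $K$, \emph{descent for the \v{C}ech localization} thus amounts to $\HOM(\phi,K)$ being a weak equivalence for each $\phi \in S$. All we need about $S$ is that it contains $\Sigma$, and that $\s i^*$ sends its elements to weak equivalences, which follows from (S2).

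\subsection{The two descent conditions}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Take $K = K(e^*T,m)$ with $m \leq n$, and let $u : K \to L$ be as in (S3).

\underline{$(4) \Rightarrow (3)$}.~ By (S3), each map $K(U) \to L(U)$ is bijective on $\pi_0$. This settles the case $m=0$, where there are no higher homotopy groups. For $m \geq 1$, each such map is also bijective on all homotopy groups at the standard base point. Any vertex $x$ of $K(U)$ represents a class in $\HH^m(U,e^*T)$, which is trivial on a cover of $U$. Over each member of this cover, a path joins $x$ to the standard base point, and it identifies the maps induced by $u$ at these two base points. So $u$ induces isomorphisms on the sheaves of homotopy groups based at $x$, and it is a weak equivalence by (S1).

\underline{$(3) \Rightarrow (2)$}.~ Take $\phi \in S$. Since $\s i^*\phi$ is a weak equivalence, so is
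\begin{equation*}
\HOM(\phi,L) \cong \HOM(\s i^*\phi,(\s i^*K)^f).
\end{equation*}
Because $u$ is a weak equivalence between fibrant objects, $\HOM(\phi,K)$ is then a weak equivalence as well.

\underline{$(2) \Rightarrow (4)$}.~ For $V \hookrightarrow U$ in $\Sigma$, the map $K(U) \to K(V)$ is a weak equivalence. Applying $\pi_0$, we find that $\HH^m(U,e^*T) \to \HH^m(V,e^*T)$ is bijective. As $K$ varies, this gives condition (ii) of Theorem \ref{thm:criterion} for $\A_n$. We conclude that $i$ is $n$-pure.
\end{proof}

\end{document}
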